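\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Maximal regularity for nonlinear nonlocal equations]{Maximal regularity and its failure for nonlinear nonlocal equations with irregular kernel}
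\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak solution of a nonlinear nonlocal equation of order $2s$ belongs to $H^{t,p}_{loc}$ exactly when the right-hand side belongs to $H^{t-2s,p}_{loc}$, provided that $\max\{s,2s/p\}\le t\le\min\{2s,1+2s/p\}$. For $t<\min\{2s,1\}$ the kernel may be of VMO-type, and for larger $t$ we identify the modulus of continuity that is needed. In particular, if $s\le 1/2$, then data in $L^p$ give solutions in $H^{2s,p}_{loc}$ for all $1<p<\infty$. For every $s>1/2$ and $n\ge3$ we show that this fails for large $p$, even for translation invariant kernels.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Basic setting and main results}
We study the interior regularity of solutions to
\begin{equation}\label{eq}
L_A^\Phi u=F\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $s\in(0,1)$, $n>2s$, $\Omega$ is open and $L_A^\Phi u$ is the distribution
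$$\langle L_A^\Phi u,\varphi\rangle=\E_A^\Phi(u,\varphi)=\int_{\R^n}\int_{\R^n}\frac{A(x,y)}{|x-y|^{n+2s}}\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))\,dy\,dx .$$
The kernel coefficient $A$ belongs to the class $\mathcal L_0(\lambda)$ of measurable functions with $A(x,y)=A(y,x)$ and $\lambda^{-1}\le A\le\lambda$. The nonlinearity satisfies
\begin{equation}\label{Phi}
\Phi(0)=0,\qquad \lambda^{-1}\le\frac{\Phi(\tau)-\Phi(\tau')}{\tau-\tau'}\le\lambda\quad\text{for }\tau\ne\tau'.
\end{equation}
If $\Phi(\tau)=\tau$, we write $L_A$ and $\E_A$. A \emph{weak solution} is a function $u\in H^{s,2}_{loc}(\Omega)$ that satisfies \eqref{eq} in the sense of distributions and has finite norm
$$\|u\|_{L^1_{2s}}=\int_{\R^n}|u(y)|(1+|y|)^{-n-2s}dy .$$

Nowak \cite{N1} proved $H^{s,p}_{loc}$ regularity for $p>2$ when $A(x+h,y+h)\to A(x,y)$ locally uniformly as $h\to0$. He asked whether this hypothesis can be relaxed to one of VMO-type, and whether differentiability can be gained. Our aim is to gain all $2s$ derivatives in the scale of Bessel potential spaces $H^{t,p}$, up to and including $t=2s$. The hypothesis that is needed on $A$ changes at the order
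$$t_\star=\min\{2s,1\}.$$

\begin{defin}
We call $A$ \emph{$(\delta,R)$-almost invariant} in $\Omega$ if for every ball $B\subset\Omega$ of radius at most $R$ there is a measurable function $a$ with
$$\fint_B\fint_B|A(x,y)-a(x-y)|\,dy\,dx\le\delta .$$
A \emph{modulus} is a concave nondecreasing function $\omega\ge0$ with $\omega(0+)=0$. We say that $A$ \emph{has modulus $\omega$} in $\Omega$ if $|A(x+h,y+h)-A(x,y)|\le\omega(|h|)$ whenever $x,y,x+h,y+h\in\Omega$.
\end{defin}

Coefficients in VMO and the coefficients of \cite{N1} are locally $(\delta,R)$-almost invariant for every $\delta>0$ and suitable $R$. For $t_\star\le t\le2s$ we use the condition
\begin{equation}\label{D}
\begin{cases}
\lim_{r\to0}\omega(r)^2\log(1/r)=0&\text{if }s<1/2,\\[2pt]
\int_0^1\omega(r)^2\log(1/r)\frac{dr}{r}<\infty&\text{if }s=1/2,\\[2pt]
\int_0^1\omega(r)^2r^{2-2t}\frac{dr}{r}<\infty&\text{if }s>1/2.
\end{cases}
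\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $A\in\mathcal L_0(\lambda)$, let $\Phi$ satisfy \eqref{Phi}, and let
\begin{equation}\label{range}
1<p<\infty,\qquad \max\{s,2s/p\}\le t\le\min\{2s,1+2s/p\}.
\end{equation}
There is $\delta=\delta(n,s,\lambda,t,p)>0$ with the following property. Assume that either
\begin{enumerate}
\item[(a)] $t<t_\star$ and $A$ is $(\delta,R)$-almost invariant in $\Omega$ for some $R>0$, or
\item[(b)] $t\ge t_\star$ and $A$ has a modulus $\omega$ in $\Omega$ that satisfies \eqref{D}.
\end{enumerate}
Then every weak solution of \eqref{eq} satisfies
$$F\in H^{t-2s,p}_{loc}(\Omega)\iff u\in H^{t,p}_{loc}(\Omega).$$
Moreover, for open sets $\Omega'\Subset\Omega''\Subset\Omega$,
\begin{equation}\label{mainest}
\|u\|_{H^{t,p}(\Omega')}\le C\big(\|F\|_{H^{t-2s,p}(\Omega'')}+\|u\|_{L^1_{2s}}\big),
\end{equation}
where $C$ depends only on $n,s,\lambda,t,p,\Omega',\Omega''$ and on $R$ or $\omega$.
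\end{theorem}

The case $t=2s$ is the full Calder\'on-Zygmund estimate.

\begin{corollary}\label{maxreg}
Assume (b) with $t=2s$, for instance that $A$ is translation invariant in $\Omega$. Let $1<p<\infty$ if $s\le1/2$, and $1<p\le\frac{2s}{2s-1}$ if $s>1/2$. If $F\in L^p_{loc}(\Omega)$, then every weak solution of \eqref{eq} belongs to $H^{2s,p}_{loc}(\Omega)$.
\end{corollary}

The case $t=s$ contains the main theorem of \cite{N1}. For a function $g(x,y)$ put
$$\langle Lg,\varphi\rangle=\iint\frac{g(x,y)(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}dy\,dx,\qquad \nabla^sg(x)=\Big(\int_{\R^n}\frac{g(x,y)^2}{|x-y|^{n+2s}}dy\Big)^{\frac12},$$
and define $\nabla^su$ by taking $g(x,y)=u(x)-u(y)$.

\begin{corollary}\label{sgrad}
Let $2<p<\infty$, $p_\star=\frac{np}{n+sp}$, and assume (a) with $t=s$. Let $F=Lg+f$, where $|g|$ is symmetric, $\nabla^sg\in L^p_{loc}(\Omega)$ and $f\in L^{p_\star}_{loc}(\Omega)$. Then every weak solution with $\nabla^su\in L^2_{loc}(\Omega)$ lies in $L^p_{loc}(\Omega)$ and satisfies
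$$\|\nabla^su\|_{L^p(\Omega')}\le C\big(\|f\|_{L^{p_\star}(\Omega'')}+\|\nabla^sg\|_{L^p(\Omega'')}+\|\nabla^su\|_{L^2(\Omega'')}\big).$$
\end{corollary}

Continuity of $A$ is not enough at $t=t_\star$. In fact, \eqref{D} is optimal for $s\ge1/2$, and it gives the optimal rate for $s<1/2$.

\begin{theorem}\label{sharpA}
Let $t_\star\le t\le2s$ and let $\omega$ be a modulus that violates \eqref{D}. If $s<1/2$, assume more strongly that $\limsup_{r\to0}\omega(r)^2\log(1/r)=\infty$. Then there are a uniformly continuous $A\in\mathcal L_0(2)$ with modulus $\omega$ in $\R^n$ and a weak solution of $L_Au=F$ in $B_1$ such that $F\in L^p(B_1)$ and $u\notin H^{t,p}_{loc}(B_1)$ for all $1<p<\infty$. If $s\ge1/2$, one can take $F=0$.
\end{theorem}

For linear translation invariant equations, Corollary \ref{maxreg} holds for all $s$ and $p$ by \cite{DK}. It is natural to hope for the same in the nonlinear case. For $n\ge3$, the next theorem shows that this is true precisely when $s\le1/2$.

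\begin{theorem}\label{sharpPhi}
Let $n\ge3$ and $1/2<s<1$. There are $\lambda\ge1$, a translation invariant $A\in\mathcal L_0(\lambda)$, a function $\Phi$ satisfying \eqref{Phi}, and a nonzero $v\in C^1(\R^2)$, positively homogeneous of some degree $\alpha\in(1,2s)$, such that $u(x)=x_3+v(x_1,x_2)$ satisfies $L_A^\Phi u\in L^\infty(B_r)$ for some $r>0$. This solution does not belong to $H^{2s,p}_{loc}(B_r)$ for any $p>\frac{2}{2s-\alpha}$.
\end{theorem}

\begin{remark}
Some cases remain open. For $s>1/2$ we do not determine the largest admissible $p$ in Corollary \ref{maxreg}, and we have no counterexample for $n=2$. For $s<1/2$ we do not treat moduli with $0<\limsup_{r\to0}\omega(r)^2\log(1/r)<\infty$. We make no claim for $t<\max\{s,2s/p\}$.
\end{remark}

It is instructive to compare with local equations $\dv a(\nabla u)=f$, where $a$ is Lipschitz and strongly monotone. De Filippis, Kuusi and Mingione \cite{DKM} recently proved second-order $L^p$ estimates for $1<p<2+\sigma_0$, and no fixed $p>2$ works for all ellipticity constants \cite[Remark 1.7]{DKM}. Our exponent $\frac{2s}{2s-1}$ tends to $2$ as $s\to1$.

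Let us turn to earlier nonlocal results. For VMO coefficients and $p>2$, Nowak obtained $W^{t,p}$ estimates in part of the range $t<t_\star$ for nonlinear equations \cite{N2}, and for all $s\le t<t_\star$ for linear ones \cite{N3}. Diening and Nowak \cite{DN} and Byun and Kim \cite{BK} proved estimates below the corresponding threshold for equations of fractional $p$-Laplace type. In the Bessel potential scale, linear equations were treated in \cite{MSY} for H\"older coefficients and $t<t_\star$, and in \cite{LWZ} for small BMO coefficients and $t=s$. Fall, Mengesha, Schikorra and Yeepo \cite{FMSY} proved $W^{t,p}$ estimates with $t<t_\star$ for linear equations with continuous coefficients. They conjectured that the restriction $t<1$ is sharp, which Theorem \ref{sharpA} confirms. Gradient estimates are given in \cite{KNS} for linear equations with H\"older coefficients and in \cite{DKLN} for translation invariant nonlinear equations.

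At the endpoint $t=2s$, the closest work is that of Dong, Jung and Kim \cite{DJK}; see also \cite{Ryu}. They show that $\int_0^1\omega(r)^2\frac{dr}r<\infty$ is the sharp condition for linear equations in nondivergence form. For $s<1/2$ these include $L_A$. In that case \eqref{D} is strictly weaker than their condition, which is possible because $A$ is symmetric.

\subsection{Approach}
A difference $u(\cdot+h)-u$ solves a linear equation with measurable kernel, an observation also used in \cite{CCV,DKLN}. We apply the De Giorgi-Nash-Moser theory to it on balls much larger than $|h|$. This bounds the second differences of $u$ by a \emph{small} multiple of its first differences, plus terms involving $F$ and the oscillation of $A$. After summing over all scales in a Littlewood-Paley square function, the first differences can be absorbed. No higher H\"older estimate is used, and this is why $t=2s$ can be reached.

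Theorem \ref{sharpA} is proved with lacunary series. For Theorem \ref{sharpPhi}, we first find a homogeneous solution of an anisotropic $m$-Laplace equation in the plane by the classical hodograph method, cf.\ \cite{IM}. We perturb it to a solution of a planar nonlocal equation. That equation is then realized in $\R^3$ through a resonance between $A$ and $\Phi$.

\section{Preliminaries}
\subsection{Some notation}
We write $H^s=H^{s,2}$, $\|\cdot\|_{t,p}$ for the norm of $H^{t,p}(\R^n)$, and $H^s_0(D)$ for the functions in $H^s(\R^n)$ that vanish outside $D$. We put
$$\Delta_hf=f(\cdot+h)-f,\qquad \Delta_hg(x,y)=g(x+h,y+h)-g(x,y),\qquad [k]=\min\{1,2^k\}.$$
Since $A$ is symmetric, $\E^\Phi_A$ depends only on the odd part of $\Phi$, so we assume that $\Phi$ is odd. Until the end of Section \ref{secproof} we also allow $\Phi$ to depend measurably on $|x-y|$, without displaying this.

Suppose that $0\le\zeta\le1$ is a cutoff function equal to $1$ within distance $d\le1$ of a bounded open set $D$. Then \eqref{Phi} gives
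\begin{equation}\label{cut}
|L_A^\Phi(\zeta u)-L_A^\Phi u|\le Cd^{-n-2s}\|u\|_{L^1_{2s}}\quad\text{in }D.
\end{equation}

\subsection{Some tools from real analysis}
For the standard facts below see \cite{Tri}. Let $\M$ be the Hardy-Littlewood maximal operator and $\M_qf=(\M|f|^q)^{1/q}$. For a convolution kernel $\psi$ let $\psi_k=2^{kn}\psi(2^k\cdot)$. We fix $\Gamma(x)=(1+|x|)^{-n-1}$, so that $\Gamma_k*|f|\le C\M f$.

Let $(P_k)_{k\ge0}$ be a smooth Littlewood-Paley decomposition, with $P_k$ localized to $2^{k-1}\le|\xi|\le2^{k+1}$ for $k\ge1$. Then
$$\|f\|_{t,p}\simeq\|(2^{kt}P_kf)_k\|_{L^p(\ell^2)}.$$
We will constantly use two operations that are bounded on $L^p(\ell^2)$: convolution in the index with a summable sequence, and $\M_q$ for $1\le q<\min\{p,2\}$ (the Fefferman-Stein inequality).

The functions $e^{i\xi_1}-1,\dots,e^{i\xi_n}-1$ have no common zero in $\{1/2\le|\xi|\le2\}$. Hence for $\nu=1,2$ there are Schwartz functions $\psi^{i,\nu}$ with
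\begin{equation}\label{LPdiff}
P_kf=\sum_{i=1}^n\psi^{i,\nu}_k*\Delta^\nu_{2^{-k}e_i}f,\qquad k\ge1.
\end{equation}
If $f$ has spectrum in $\{|\xi|\le2^{k+1}\}$, then
\begin{equation}\label{Bern}
|\nabla^\nu f(y)|\le C2^{k\nu}\M f(x)\qquad\text{for }|x-y|\le10\cdot2^{-k}.
\end{equation}
Consequently, for $l\in\Z$,
\begin{equation}\label{dl}
d^q_lf(x):=\Big(\fint_{B_{2^{-l}}}|\Delta_zf(x)|^qdz\Big)^{\frac1q}\le C\sum_{k\ge0}[k-l]\,\M_qP_kf(x).
\end{equation}
We abbreviate $d_l=d^1_l$. For $0<t<1$ and $1\le q<\min\{p,2\}$ it follows that
\begin{equation}\label{dlnorm}
\|(2^{lt}d_l^qf)_{l\in\Z}\|_{L^p(\ell^2)}\le C\|f\|_{t,p}.
\end{equation}

\begin{lemma}\label{divlem}
Let $|g|$ be symmetric and $g^l(x)=\fint_{B_{2^{-l}}}|g(x,x+z)|dz$. For every Schwartz function $\psi$,
$$|\psi_k*Lg|\le C\sum_{l\in\Z}2^{2sl}[k-l]\,\Gamma_k*g^l .$$
\end{lemma}
\begin{proof}
If $2^{-l-1}\le|y-y'|<2^{-l}$, then
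$$|\psi_k(x-y)-\psi_k(x-y')|\le C[k-l]\big(\Gamma_k(x-y)+\Gamma_k(x-y')\big).$$
Insert this into the definition of $Lg$. By symmetry the two terms contribute equally.
\end{proof}

\section{Some preliminary estimates}
In this section $\tilde A\in\mathcal L_0(\lambda^2)$ is merely measurable. We use the following form of the De Giorgi-Nash-Moser theorem \cite{Kas,DKP,Coz}. The usual local $L^2$ norm on the right has been replaced by the $L^1$ norm through the standard interpolation argument, cf.\ \cite{KMS2}.

\begin{theorem}\label{DG}
There is $\gamma_0=\gamma_0(n,s,\lambda)>0$ such that every weak solution of $L_{\tilde A}v=f$ in $\Omega$ satisfies, for $\Omega'\Subset\Omega$,
$$\|v\|_{C^{\gamma_0}(\Omega')}\le C(n,s,\lambda,\Omega',\Omega)\big(\|v\|_{L^1_{2s}}+\|f\|_{L^\infty(\Omega)}\big).$$
\end{theorem}

We combine it with the self-improving property of \cite{KMS1}, which we derive by the method of \cite{ABES}.

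\begin{lemma}\label{lin}
After decreasing $\gamma_0$, let $\sigma(m)=2s/m+\gamma_0$ for $2\le m<\infty$. For $v$ as above, $\chi\in C_c^\infty(\Omega)$ and $h\ne0$,
$$\|\chi v\|_{L^\infty}+\|\chi v\|_{H^s}+|h|^{-\sigma(m)}\|\Delta_h(\chi v)\|_{L^m}\le C\big(\|v\|_{L^1_{2s}}+\|f\|_{L^\infty(\Omega)}\big).$$
\end{lemma}
\begin{proof}
Normalize the last bracket to be $1$. Let $\tilde v=\tilde\chi v$, where $\tilde\chi\in C_c^\infty(\Omega)$ is a cutoff equal to $1$ near $\supp\chi$. By Theorem \ref{DG}, $\tilde v$ is bounded in $C^{\gamma_0}$, and testing with $\tilde\chi^2v$ bounds it in $H^s$. By \eqref{cut}, $L_{\tilde A}\tilde v$ is bounded near $\supp\chi$. Writing $\mathrm d\varphi=\varphi(x)-\varphi(y)$, we have
$$\mathrm d(\chi v)\,\mathrm d\varphi=\mathrm d\tilde v\,\mathrm d(\chi\varphi)+\mathrm d\chi\,\big(\tilde v(y)\,\mathrm d\varphi-\varphi(y)\,\mathrm d\tilde v\big).$$
With $\eps=\frac12\min\{s,1-s\}$, the Cauchy-Schwarz inequality therefore gives $|\E_{\tilde A}(\chi v,\varphi)|\le C\|\varphi\|_{H^{s-\eps}}$.

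For small $c>0$, the operator $T=I-c(1-\Delta)^{-s}(1+L_{\tilde A})$ is a strict contraction of $H^s$. It is bounded on $H^{s+\eps}$, again by the Cauchy-Schwarz inequality. By interpolation it is a strict contraction of $H^{s+\gamma_0}$ for small $\gamma_0$. We have shown that $(I-T)(\chi v)$ is bounded in $H^{s+\eps}$, so the Neumann series bounds $\chi v$ in $H^{s+\gamma_0}$. Now interpolate between $\|\Delta_h(\chi v)\|_{L^2}\le C|h|^{s+\gamma_0}$ and $\|\Delta_h(\chi v)\|_{L^\infty}\le C|h|^{\gamma_0}$.
\end{proof}

\begin{lemma}\label{comp}
Let $m,\bar m\in[2,\infty)$. Let $\mathcal T$ be the set of $\phi\in H^s_0(B_3)$ with $|\phi|\le1$ and $\|\Delta_z\phi\|_{L^{\bar m}}\le|z|^{\sigma(\bar m)}$ for all $z$. For $w\in H^s(\R^n)$ put
$$X=\inf_{c\in\R}\|w-c\|_{L^1_{2s}},\qquad Y=\sup_{\phi\in\mathcal T}|\E_{\tilde A}(w,\phi)|.$$
Then $w=v+w_0$, where $\|w_0\|_{L^1(\R^n)}\le CY$ and
$$\|\Delta_hv\|_{L^m(B_1)}\le C|h|^{\sigma(m)}(X+Y)\qquad\text{for }|h|\le1/2.$$
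\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$. Define $w_0\in H^s_0(B_4)$ by $\E_{\tilde A}(w_0,\varphi)=\E_{\tilde A}(w,\chi\varphi)$ for all $\varphi\in H^s_0(B_4)$. Choose for $\varphi$ the solution of $L_{\tilde A}\varphi=\operatorname{sign}w_0$ in $B_4$. It is bounded in $H^s$, so $\chi\varphi\in C\mathcal T$ by Lemma \ref{lin}. Hence $\|w_0\|_{L^1}=\E_{\tilde A}(w,\chi\varphi)\le CY$. The function $v=w-w_0$ solves $L_{\tilde A}v=0$ in $B_2$, and Lemma \ref{lin} applies to $v-c$.
\end{proof}

\section{A priori estimates in $H^{t,p}$}
\subsection{The main estimate}
\begin{proposition}\label{core}
Assume \eqref{range}. There are $\delta\in(0,1)$ and $C,N>0$, depending only on $n,s,\lambda,t,p$, with the following property. Suppose that $A$ is translation invariant in $\R^n$, or that $t<t_\star$ and $A$ is $(\delta,8)$-almost invariant in $B_8$. Let $1\le\rho<\rho+d\le2$ and let $\zeta\in C_c^\infty(B_\rho)$ satisfy $|\nabla^\nu\zeta|\le C(n)d^{-\nu}$ for $\nu\le2$. If $U\in H^{t,p}(\R^n)\cap H^s(\R^n)$, $G\in H^{t-2s,p}(\R^n)$ and $L_A^\Phi U=G$ in $B_{\rho+d}$, then
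$$\|\zeta U\|_{t,p}\le\tfrac14\|U\|_{t,p}+C\|G\|_{t-2s,p}+Cd^{-N}\|U\|_{L^p}.$$
\end{proposition}
\begin{proof}
By \eqref{range} and $\gamma_0>0$, we can choose $m>\max\{p,2\}$ and $\bar m>\max\{p',2\}$ with
$$\sigma:=\sigma(m)>t-1,\qquad\bar\sigma:=\sigma(\bar m)>2s-t .$$
Fix $\beta$ with $(t-1)_+<\beta<\min\{s,\sigma\}$. Let $K\ge2$ be a power of two, to be chosen below. Constants denoted by $C$ in Steps 1--5 do not depend on $K$ or $\delta$.

\textbf{Step 1: Reduction to second differences.}
Let $j_0$ be the least integer with $K2^{-j_0}\le\delta d/10$. The frequencies $j<j_0$ contribute at most $C_{K,\delta}d^{-t}\|U\|_{L^p}$ to $\|\zeta U\|_{t,p}$. By \eqref{LPdiff} and duality, for the others it suffices to estimate
$$\sum_{j\ge j_0}2^{jt}\int|\Delta_h^2(\zeta U)|\,g_j\,dx,\qquad h=2^{-j}e_i,$$
where $g_j=\Gamma_j*|\tilde g_j|$ and $\|(\tilde g_j)\|_{L^{p'}(\ell^2)}\le1$. We have
$$\Delta_h^2(\zeta U)=\zeta\Delta_h^2U+2\Delta_h\zeta\,\Delta_hU(\cdot+h)+\Delta_h^2\zeta\,U(\cdot+2h).$$
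Fix $t'$ with $(t-1)_+<t'<\min\{t,1\}$. Since $\|\Delta_hU\|_{L^p}\le C|h|^{t'}\|U\|_{t',p}$, the last two terms contribute at most $Cd^{-2}\|U\|_{t',p}$.

Put $R=K2^{-j}=2^{-J}$. The first term contributes at most a constant times
\begin{equation}\label{red}
\sum_{j\ge j_0}2^{jt}\int_{B_{\rho+R}}\fint_{B_R(x)}|\Delta_h^2U|\,g_j\,dy\,dx .
\end{equation}

\textbf{Step 2: Linearization.}
Fix $j\ge j_0$ and $x\in B_{\rho+R}$, and let $w=\Delta_hU$. Define
$$\tilde A(y,y')=A(y+h,y'+h)\,\frac{\Phi(U(y+h)-U(y'+h))-\Phi(U(y)-U(y'))}{w(y)-w(y')},$$
where $0/0$ is read as $1$. Then $\tilde A\in\mathcal L_0(\lambda^2)$. For $\phi=R^{-n}\phi_0((\cdot-x)/R)$ with $\phi_0\in\mathcal T$ we have
\begin{equation}\label{lineq}
\E_{\tilde A}(w,\phi)=\langle\Delta_hG,\phi\rangle-\E^\Phi_{\Delta_hA}(U,\phi).
\end{equation}
Such $\phi$ are admissible by mollification, since they lie in $H^s\cap H^{2s-t,p'}$.

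Let $X_j(x)$ and $Y_j(x)=R^{2s}\sup_\phi|\E_{\tilde A}(w,\phi)|$ be the quantities of Lemma \ref{comp} for $w(x+R\,\cdot)$. Since $|h|/R=1/K$ and $g_j\le(1+K)^{n+1}g_j(x)$ on $B_R(x)$, that lemma and H\"older's inequality give
\begin{equation}\label{key}
\fint_{B_R(x)}|\Delta_h^2U|\,g_j\,dy\le\big(CK^{-\sigma}X_j(x)+C_KY_j(x)\big)\M_{m'}g_j(x).
\end{equation}
As $m'<\min\{p',2\}$, the sequence $(\M_{m'}g_j)$ is bounded in $L^{p'}(\ell^2)$. It remains to find majorants of $2^{jt}X_j$ and $2^{jt}Y_j$ in $L^p(\ell^2)$.

\textbf{Step 3: The term $X_j$.}
Let $w^\nu=\Delta_hP_\nu U$, and let $c_\nu$ be its mean over $B_R(x)$. For $k\ge0$,
$$\fint_{B_{2^kR}(x)}|w^\nu-c_\nu|\,dy\le C[\nu-j][\nu+k-J]\,\M^2P_\nu U(x).$$
This follows from \eqref{Bern} with two derivatives if $\nu\le J-k$, with one derivative if $J-k<\nu\le j$, and from $|h|\le R$ if $\nu>j$. Moreover, $[\nu+k-J]\le(2^kK)^\beta[\nu-j]^\beta$. Multiplying by $2^{-2sk}$ and summing, we get
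$$X_j\le CK^\beta\sum_{\nu\ge0}[\nu-j]^{1+\beta}\M^2P_\nu U .$$
Since $0<t<1+\beta$, the contribution of $X_j$ to \eqref{red} is at most $CK^{\beta-\sigma}\|U\|_{t,p}$.

\textbf{Step 4: The right-hand side.}
We claim that
$$|\langle\Delta_hP_lG,\phi\rangle|\le C\min\{2^{l-J},2^{(J-l)\bar\sigma}\}\,\M_{\bar m'}\M P_lG(x).$$
For $l\le J$ this follows from \eqref{Bern}. For $l>J$, write $P_lG=\sum_{|k-l|\le1}P_kP_lG$, apply \eqref{LPdiff} with $\nu=1$ to $P_k$, move the differences $\Delta_{2^{-k}e_i}$ onto $\phi$, and use H\"older's inequality.

Now $2^{jt}R^{2s}=K^t2^{J(t-2s)}$, and $2^{k(t-2s)}\min\{2^{-k},2^{k\bar\sigma}\}$ is summable over $k\in\Z$. As $\bar m'<\min\{p,2\}$, the first term in \eqref{lineq} contributes at most $C_K\|G\|_{t-2s,p}$.

\textbf{Step 5: The coefficient.}
The last term in \eqref{lineq} vanishes if $A$ is translation invariant, so let $t<t_\star$. For $l\in\Z$ we have
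$$\Theta_l:=\fint_{B_{3R}(x)}\fint_{B_{2^{-l}}}|\Delta_hA(y,y+z)|\,dz\,dy\le C\min\{1,\delta2^{n|l-J|}\}.$$
Indeed, if $r=\max\{R,2^{-l}\}\le1$, we use almost invariance on $B_{5r}(x)$. If $r>1$, then $\delta2^{|l-J|}\ge1$ and the bound is trivial.

Fix $\bar m'<q<\min\{p,2\}$ and let $\vartheta=1-1/q-1/\bar m>0$. By symmetry, at the cost of a factor $2$ we may restrict the first variable of integration to $B_{3R}(x)$. H\"older's inequality on each shell $|z|\simeq2^{-l}$ then yields
$$|\E^\Phi_{\Delta_hA}(U,\phi)|\le C\sum_{l\in\Z}2^{2sl}\,\Theta_l^\vartheta\,[J-l]^{\bar\sigma}\,\M_qd^q_lU(x).$$
By \eqref{dlnorm}, this term contributes at most $C_K\eps(\delta)\|U\|_{t,p}$, where
$$\eps(\delta)=\sum_{k\in\Z}2^{k(t-2s)}[k]^{\bar\sigma}\min\{1,\delta2^{n|k|}\}^\vartheta .$$
Since $0<2s-t<\bar\sigma$, dominated convergence shows that $\eps(\delta)\to0$ as $\delta\to0$.

We choose first $K$ large and then $\delta$ small, so that the total coefficient of $\|U\|_{t,p}$ is at most $1/8$. Finally, $Cd^{-2}\|U\|_{t',p}\le\frac18\|U\|_{t,p}+Cd^{-N}\|U\|_{L^p}$ by interpolation.
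\end{proof}

\subsection{Boundedness of the operator}
The next estimate allows us to freeze the coefficient when $t\ge t_\star$. As in \cite{DJK}, we split the coefficient into a smooth and a small part. Here the splitting is kept fixed over long blocks of frequencies, which gives additional orthogonality.

\begin{proposition}\label{bdd}
Let $1<p<\infty$ and $s\le t\le2s$. Let $E(x,y)$ be bounded and symmetric, of any sign, with $|\Delta_hE|\le\omega_k$ for $|h|\le2^{-k}$, $k\ge1$. Put $|\omega|_t=0$ if $t<t_\star$, and otherwise
$$|\omega|_t^2=\sup_{m\ge0}2^m\omega_{2^m}^2,\qquad\sum_{m\ge0}4^m\omega_{2^m}^2,\qquad\sum_{k\ge1}4^{k(t-1)}\omega_k^2$$
for $s<1/2$, $s=1/2$ and $s>1/2$, respectively. Then for $U\in H^{t,p}(\R^n)\cap H^s(\R^n)$,
$$\|L_E^\Phi U\|_{t-2s,p}\le C(\|E\|_{L^\infty}+|\omega|_t)\|U\|_{t,p}.$$
\end{proposition}
\begin{proof}
We have $L_E^\Phi U=Lg$ with $g=E(x,y)\Phi(U(x)-U(y))$. By Lemma \ref{divlem},
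\begin{equation}\label{Sk}
|\psi_k*L_E^\Phi U|\le C\|E\|_{L^\infty}S_k,\qquad S_k:=\sum_{l\in\Z}2^{2sl}[k-l]\,\M d_lU .
\end{equation}
If $t<t_\star$, then $0<2s-t<1$ and the claim follows from \eqref{dlnorm}.

Let $t\ge t_\star$. For $|h|=2^{-k}$,
$$|\Delta_hg(x,x+z)|\le\lambda\omega_k|\Delta_zU(x)|+\lambda\|E\|_{L^\infty}|\Delta_z\Delta_hU(x)|.$$
Also $\Gamma_k*\M\Delta_hP_\nu U\le C[\nu-k]\M^3P_\nu U$, by \eqref{Bern} if $\nu\le k$ and by $\Gamma_k(\cdot+h)\le C\Gamma_k$ if $\nu>k$. Thus \eqref{LPdiff}, Lemma \ref{divlem} for $\Delta_hg$, and \eqref{dl} give, for $k\ge1$,
\begin{equation}\label{Tk}
|P_kL_E^\Phi U|\le C\omega_kS_k+C\|E\|_{L^\infty}T_k,
\end{equation}
where $T_k=\sum_{l,\nu}2^{2sl}[k-l][\nu-l][\nu-k]\M^3P_\nu U$. We have
$$2^{k(t-2s)}T_k=\sum_\nu b_{\nu-k}2^{\nu t}\M^3P_\nu U,\qquad b_\nu=2^{-\nu t}[\nu]\sum_{l\in\Z}2^{2sl}[-l][\nu-l].$$
Up to a factor $C(1+|\nu|)$, the number $b_\nu$ is at most $2^{\nu((2s-1)_+-t)}$ for $\nu\ge0$ and at most $2^{\nu(1+t_\star-t)}$ for $\nu<0$. So $(b_\nu)$ is summable and
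\begin{equation}\label{Tnorm}
\|(2^{k(t-2s)}T_k)\|_{L^p(\ell^2)}\le C\|U\|_{t,p}.
\end{equation}
For $s\ge1/2$ let $V=\M^2(|U|+|\nabla U|)$, so that $\M d_lU\le C[-l]V$. For $s<1/2$ let $c_l=2^{2sl}\M d_lU$, which is controlled by \eqref{dlnorm}. Then for $k\ge0$,
\begin{equation}\label{Sbound}
S_k\le C\begin{cases}\M^2U+\sum_{l\ge0}[k-l]c_l&\text{if }s<1/2,\\(1+k)V&\text{if }s=1/2,\\2^{(2s-1)k}V&\text{if }s>1/2.\end{cases}
\end{equation}
The frequencies $k\le1$ are handled by \eqref{Sk}. For $s>1/2$ the claim now follows from \eqref{Tk}--\eqref{Sbound}.

It remains to treat $t=2s\le1$. For $m\ge0$ let $I_m=\{2^{m+1}\le k<2^{m+2}\}$ and $\Pi_m=\sum_{k\in I_m}P_k$. Let $E^m(x,y)$ be the average of $E(x+h,y+h)$ against a standard mollifier supported in $|h|\le2^{-2^m}$. Then
$$\sum_{k\ge2}P_kL_E^\Phi U=\sum_m\sum_{k\in I_m}P_kL^\Phi_{E^m}U+\sum_m\Pi_mL^\Phi_{E-E^m}U.$$
The $L^p$ norm of each sum on the right is bounded by the $L^p(\ell^2)$ norm of its terms. For the second sum this follows as for the first, because the sums $\sum_m\pm\tilde\Pi_m$ of slightly enlarged blocks satisfy Mikhlin's condition uniformly in the signs.

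For $k\in I_m$ and $|h|\le2^{-k}$ we have $|\Delta_hE^m|\le C\|E\|_{L^\infty}2^{-k/2}$. By \eqref{Tk}--\eqref{Sbound}, the first sum has norm at most $C\|E\|_{L^\infty}\|U\|_{t,p}$. Next, $\Pi_m$ is the difference of two smooth low-frequency cutoffs, and $|E-E^m|\le\omega_{2^m}$. So \eqref{Sk} gives
$$|\Pi_mL^\Phi_{E-E^m}U|\le C\omega_{2^m}S_{2^{m+2}}.$$
For $s=1/2$ we conclude by \eqref{Sbound}. For $s<1/2$ we use in addition the Cauchy-Schwarz inequality:
\begin{align*}
\sum_m2^{-m}\Big(\sum_{l\ge0}[2^{m+2}-l]c_l\Big)^2&\le C\sum_m2^{-m/2}\sum_{l\ge0}[2^{m+2}-l](1+l)^{1/2}c_l^2\\
&\le C\sum_{l\ge0}c_l^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result}\label{secproof}
\begin{proof}[Proof of Theorem \ref{main}]
By a partition of unity it suffices to work near a point $x_0$. We pass to $u(x_0+r\,\cdot)$ for small $r$, and may assume $B_8\Subset\Omega''$.

In case (a), $A$ is now $(\delta,8)$-almost invariant in $B_8$, and we set $A_0=A$, $E=0$. In case (b), take a cutoff $\chi\in C_c^\infty(B_6)$ with $\chi=1$ on $B_5$ and set
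$$A_0(x,y)=\fint_{B_1}A\big(\xi+\tfrac{x-y}2,\xi-\tfrac{x-y}2\big)d\xi,\qquad E=\chi(x)\chi(y)(A-A_0).$$
Then $A_0\in\mathcal L_0(\lambda)$ is translation invariant, $|E|\le\omega(8r)$, and
$$|\Delta_hE|\le\omega(r|h|)+C\omega(8r)|h|\qquad\text{for }|h|\le1.$$
By \eqref{D}, the bound for $L_E^\Phi$ in Proposition \ref{bdd} tends to zero with $r$. We fix $r$ so small that its product with the constant $C$ of Proposition \ref{core} is at most $1/8$.

Let $U=\zeta u$, where $\zeta\in C_c^\infty(B_2)$ is a cutoff equal to $1$ on $B_{\rho+2d}$. By \eqref{cut}, and since $A=A_0+E$ on $B_5\times B_5$, we have in $B_{\rho+d}$
\begin{equation}\label{frozen}
L^\Phi_{A_0}U=F-L_E^\Phi U+f,\qquad|f|\le C|U|+Cd^{-n-2s}\|u\|_{L^1_{2s}}.
\end{equation}
Together with Proposition \ref{bdd} for $A_0$ and $E$, this shows that $u\in H^{t,p}_{loc}$ implies $F\in H^{t-2s,p}_{loc}$.

For the other implication we multiply $F$ by a cutoff. Then $F\in H^{t-2s,p}(\R^n)\cap H^{-s}(\R^n)$, and the equation holds in $B_5$.

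\textbf{Step 1: The estimate for $u\in H^{t,p}_{loc}(B_4)$.}
Let $\rho_i=2-1/i$ and $d_i=(\rho_{i+1}-\rho_i)/3$. Take standard cutoffs $\zeta_{i+1}\in C_c^\infty(B_{\rho_{i+1}})$ equal to $1$ on $B_{\rho_i+2d_i}$. For $i\ge2$ we apply Proposition \ref{core} to \eqref{frozen}, with $U=\zeta_{i+1}u$ and the cutoff $\zeta_i$. We also use $\|U\|_{L^p}\le\eps\|U\|_{t,p}+C\eps^{-n/(tp')}\|U\|_{L^1}$. For some $N'$, this gives
$$\|\zeta_iu\|_{t,p}\le\tfrac12\|\zeta_{i+1}u\|_{t,p}+C\|F\|_{t-2s,p}+Ci^{N'}\|u\|_{L^1_{2s}}.$$
Since $\|\zeta_iu\|_{t,p}$ grows at most polynomially in $i$, iteration yields
\begin{equation}\label{apriori}
\|u\|_{H^{t,p}(B_1)}\le C\big(\|F\|_{t-2s,p}+\|u\|_{L^1_{2s}}\big).
\end{equation}

\textbf{Step 2: Approximation.}
Define $L_\eps$ by replacing $A$ with $1$ and $\Phi$ with the identity on $\{|x-y|<\eps\}$. This preserves \eqref{Phi}, almost invariance and the modulus. Let $F_\eps$ be a mollification of $F$. The map $v\mapsto L_\eps(u+v)$ is Lipschitz and strongly monotone from $H^s_0(B_4)$ to its dual. Hence there is $u_\eps\in u+H^s_0(B_4)$ with $L_\eps u_\eps=F_\eps$ in $B_4$, and
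$$\|u_\eps-u\|_{H^s}\le C\|F_\eps-L_\eps u\|_{H^s_0(B_4)^*}\to0 .$$
By \eqref{Phi}, $u_\eps$ also solves a linear equation with coefficient in $\mathcal L_0(\lambda^2)$, so it is locally bounded by Theorem \ref{DG}. The definition of $L_\eps$ then shows that $(-\Delta)^su_\eps\in L^\infty_{loc}(B_4)$. By interior regularity for the fractional Laplacian, $u_\eps\in H^{2s,p}_{loc}(B_4)$. Thus \eqref{apriori} holds for $u_\eps$ with a uniform constant, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sgrad}]
Let $B$ be a ball with $5B\subset\Omega''$, and let $g_0$ be $g$ times the indicator function of $5B\times5B$. Then $\sum_l(2^{sl}g_0^l)^2\le C(\nabla^sg_0)^2$, so Lemma \ref{divlem} gives $\|Lg_0\|_{-s,p}\le C\|\nabla^sg\|_{L^p(5B)}$. In $4B$ we have $|L(g-g_0)|\le C\nabla^sg$. Also $L^{p_\star}\subset H^{-s,p}$.

Subtracting a constant, we may assume that $u$ has mean zero on $B$. By Jensen's inequality,
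$$\int_{\R^n}u(y)^2(1+|y|)^{-n-2s}dy\le C\|\nabla^su\|^2_{L^2(B)}.$$
Theorem \ref{main} therefore bounds $u$ in $H^{s,p}(3B)$. Let $\zeta\in C_c^\infty(3B)$ be a cutoff equal to $1$ on $2B$. Stein's inequality $\|\nabla^s(\zeta u)\|_{L^p}\le C\|\zeta u\|_{s,p}$, valid for $p\ge2$ \cite{St}, controls $\nabla^s(\zeta u)$. The last display controls $\nabla^s((1-\zeta)u)$ in $L^\infty(B)$. Now cover $\Omega'$ by such balls.
\end{proof}

\section{Sharpness of the assumptions on the kernel}
\begin{proof}[Proof of Theorem \ref{sharpA}]
Let $c_k(x)=\cos(2^kx_1)$. Let $\kappa$ be a real radial Schwartz function whose Fourier transform is supported in $B_{1/4}$ and equals $1$ near $0$. For $1\le l\le k$ define the symmetric kernels
$$J_{l,k}(x,y)=\begin{cases}-2^{2sl}\kappa_l(x-y)\big(c_k(x)c_l(y)+c_l(x)c_k(y)\big)&\text{if }s<1/2,\\[2pt]2^{(2s-1)l}(\partial_1\kappa_l)(x-y)\big(c_k(x)-c_k(y)\big)&\text{if }s\ge1/2.\end{cases}$$
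Given integers $0=k_0<k_1<\dots$ and sets of integers $I_m\subset(k_{m-1},k_m]$, put
$$A=1+|x-y|^{n+2s}\sum_{m\ge1}\eps_m\sum_{l\in I_m}J_{l,k_m},\qquad\eps_m=\eps\,\omega(2^{-k_m}).$$
The function $|x-y|^{n+2s}J_{l,k}$, and $2^{-k}$ times its gradient, are bounded by $C\min\{(2^l|x-y|)^{2s},(2^l|x-y|)^{-1}\}$. The sum of these bounds over $l$ is bounded. Given $r>0$, the terms with $2^{-k_m}<r$ thus add up to at most $C\eps\omega(r)$. By concavity of $\omega$, the sum of the others has gradient at most $C\eps\omega(r)/r$. So for small $\eps>0$, $A\in\mathcal L_0(2)$ is uniformly continuous and has modulus $\omega$.

We recall that a series $\sum b_jc_j$ has $L^p$ norm at most $C_p\|b\|_{\ell^2}$ over a period, for every $p<\infty$ \cite[Chapter V]{Zyg}.

\textbf{Case 1: $s<1/2$.}
Choose $k_m\ge2k_{m-1}+2$ with $\omega(2^{-k_m})\le2^{-m}$ and $k_m\omega(2^{-k_m})^2\ge2^m$. Let $I_m=\{k_{m-1}<l<k_m\}$, so that $|I_m|\ge k_m/2$. Since $\kappa_l*c_l=\kappa_l*c_k=0$,
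$$2\int J_{l,k}(\cdot,y)(f-f(y))\,dy=2^{1+2sl}\big(c_k\,\kappa_l*(c_lf)+c_l\,\kappa_l*(c_kf)\big).$$
For $l<k$ this operator maps $c_l$ to $2^{2sl}c_k$ and $c_k$ to $2^{2sl}c_l$, and it annihilates all other $c_j$. Moreover, $L_1c_j=C_02^{2sj}c_j$ with $C_0>0$. Put
$$u=\sum_m\Big(a_m\sum_{l\in I_m}2^{-2sl}c_l-2^{-2sk_m}c_{k_m}\Big),\qquad a_m=\frac{C_0}{\eps_m|I_m|}.$$
Then $\sum_m|I_m|a_m^2<\infty$, and the series converges in $C^\theta(\R^n)$ for all $\theta<2s$. In $L_Au$ the terms $c_{k_m}$ cancel:
$$L_Au=\sum_m\sum_{l\in I_m}\big(C_0a_m-\eps_m2^{2s(l-k_m)}\big)c_l .$$
These coefficients are square summable, so $L_Au\in L^p_{loc}$ for all $p<\infty$. On the other hand, $\langle L_1u,\chi c_{k_m}\rangle\to-\frac{C_0}2\int\chi$ for every $\chi\in C_c^\infty(B_1)$. By the Riemann-Lebesgue lemma, $L_1u\notin L^1_{loc}(B_1)$. Hence $u\notin H^{2s,p}_{loc}(B_1)$.

\textbf{Case 2: $s\ge1/2$.}
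For $m\ge1$ let $k_m=m$ if $s>1/2$ and $k_m=2^m$ if $s=1/2$. Let $I_m=\{k_{m-1}<l\le k_m\}$ and $\alpha_m=\eps_m\sum_{l\in I_m}2^{(2s-1)l}$. The failure of \eqref{D} means that
\begin{equation}\label{diverge}
\sum_m\big(2^{k_m(t-2s)}\alpha_m\big)^2=\infty .
\end{equation}
Let $u\in H^s(\R^n)$ solve $L_Au=0$ in $B_1$, with smooth compactly supported exterior data equal to $x_1$ on $B_2$. Suppose that $u\in H^{t,p}_{loc}(B_1)$.

Fix $\chi\in C_c^\infty(B_1)$, and let $U=\zeta u$ with a cutoff $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $\supp\chi$. By \eqref{cut}, the distribution $G=L_AU-L_1U\in H^{-s}(\R^n)$ belongs to $H^{t-2s,p}$ near $\supp\chi$. Since $\|\chi\sum b_j2^{j(t-2s)}c_j\|_{2s-t,p'}\le C\|b\|_{\ell^2}$, the numbers $2^{j(t-2s)}\langle G,\chi c_j\rangle$ are square summable. The same is true with $\varphi_j=(\kappa_j*\chi)c_j$ in place of $\chi c_j$, because $\kappa_j*\chi-\chi$ decays faster than any power of $2^{-j}$ in every Sobolev norm.

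Let $D_lf=\partial_1\kappa_l*f$. This operator is antisymmetric, and $D_l1=D_lc_k=0$. Expanding the product of the three differences, we find that $J_{l,k}$ contributes to $\langle G,\varphi_j\rangle$ the amount
$$-2\cdot2^{(2s-1)l}\Big(\int c_k\varphi_j\,D_lU+\int c_kU\,D_l\varphi_j\Big),$$
multiplied by its coefficient in $A$.

The spectrum of $\varphi_j$ lies within $2^{j-2}$ of $\pm2^je_1$. So the first integral vanishes for $k\ne j$, and it equals $\frac12\int(\kappa_j*\chi)(\kappa_l*\partial_1U)$ for $k=j$. The second integral vanishes for $l\le j$. For $l>j$, the function $c_kD_l\varphi_j$ has spectrum in $|\xi|\simeq2^k$ and $L^{p'}$ norm at most $C2^j$. Since $\nabla U\in L^p$, the second integral is then $o(1)2^{j-k}$ as $j\to\infty$, uniformly in $k$ and $l$. For $j=k_m$, these terms add up to at most $o(1)\eps_m\sum_{l>j}2^{(2s-1)l+j-l}=o(\alpha_m)$. Therefore
$$\langle G,\varphi_{k_m}\rangle=-\alpha_m\Big(\int\chi\,\partial_1u+o(1)\Big).$$
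By \eqref{diverge}, $\int\chi\,\partial_1u=0$. Thus $\partial_1u=0$ in $B_1$. On almost every line parallel to $e_1$ that meets $B_1$, the function $u$ then jumps at one end of the chord. This contradicts $u\in H^{1/2}(\R^n)$.
\end{proof}

\section{A singular solution for $s>1/2$}
Fix $s\in(1/2,1)$. For $\alpha\in(s+\frac12,2s)$, to be chosen, we put
$$m=2+\frac{2-2s}{\alpha-1},\qquad b=\frac{\alpha}{\alpha-1}.$$
We use polar coordinates $(r,\theta)$ in $\R^2$, and all function spaces on $\Sp$ consist of functions that are even in $\theta$. For $g$ on $\Sp$ we denote by $g^\sharp$, $g^0$ and $g^\flat$ its homogeneous extensions of degree $\alpha$, $0$ and $2s-2-\alpha$.

\subsection{A local model}
For a density $a$ on $\Sp$ let
$$W_a(\xi)=\frac1m\int_{\Sp}a(e)(\xi\cdot e)_+^m\,de,\qquad\PP(g,a)=-\dv\big(\nabla W_a(\nabla g^\sharp)\big)\big|_{\Sp}.$$
If $a$ is smooth and positive, then $W_a$ is smooth with $D^2W_a>0$ away from $0$.

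\begin{lemma}\label{local}
For some $\alpha\in(s+\frac12,2s)$ there are $g_0,a_0,\dot a\in C^\infty(\Sp)$ such that $a_0>0$, $\nabla g_0^\sharp\ne0$ on $\Sp$, and $\PP(g_0,a_0)=0$. Moreover, the only solutions $(\gamma,\kappa)\in C^\infty(\Sp)\times\R$ of
\begin{equation}\label{nondeg}
D_g\PP(g_0,a_0)\gamma+\kappa\,\PP(g_0,\dot a)=0
\end{equation}
are the multiples of $(g_0,0)$.
\end{lemma}
\begin{proof}
Write $W=W_a=H^m$ with $H=rh(\theta)$. Then
$$\cof D^2W=m(m-1)H^{m-2}\nabla^\perp H\otimes\nabla^\perp H+mH^{m-1}r^{-1}(h+h'')\,e_r\otimes e_r .$$
This matrix is divergence free. With $\mu=\frac{b(b+m-2)}{m-1}$, we obtain for $G=G(\theta)$
\begin{equation}\label{SL}
\cof D^2W:D^2(H^bG)=\frac{m(m-1)H^{m+b-2}}{r^2}\big((h^2G')'+\mu h(h+h'')G\big).
\end{equation}

\textbf{Step 1: An eigenvalue problem.}
Let $\mu_2(a,m)$ be the third min-max value on $H^1(0,\pi)$ of the quotient $\int h^2G'^2/\int h(h+h'')G^2$. It is continuous in $h\in C^2$. Hence it is continuous in $m>2$ and in the measure $a\ge0$ with respect to weak convergence, as long as $h>0$. For $a=1$ it equals $4$.

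We claim that $\mu_2>2m$ if $a$ consists of unit masses at the angles $0$, $2\pi/3$, $4\pi/3$. In this case $mW=\sum_{i=0}^2(\ell_i)_+^m$ with $\ell_i=r\cos(\theta-2\pi i/3)$. In $(0,\pi)$, the weight $h(h+h'')$ is positive exactly on $I_1=(\pi/6,\pi/2)$ and $I_2=(5\pi/6,\pi)$. Over $I_1$ we have $\cof D^2W:D^2(\ell_0^m-\ell_1^m)=0$. By \eqref{SL} with $m$ in place of $b$, the function
$$G_*=\frac{\ell_0^m-\ell_1^m}{\ell_0^m+\ell_1^m}$$
is a Neumann eigenfunction on $I_1$ with eigenvalue $2m$. It has one zero, so $2m$ is the first positive eigenvalue on $I_1$. The problem on $I_2$ is congruent to that on one half of $I_1$, and $G_*$ is odd about the midpoint of $I_1$. So the first positive eigenvalue on $I_2$ exceeds $2m$.

Suppose now that $G$ has weighted mean zero on both $I_1$ and $I_2$, and quotient at most $2m$. Then $G=0$ on $I_2$, $G'=0$ off $I_1\cup I_2$, and $G=cG_*$ on $I_1$. As $G_*(\pi/2)=-1$, continuity forces $G=0$. The infimum of the quotient under these two constraints is attained, so it exceeds $2m$. This proves the claim.

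As $\alpha\to2s$, both $m$ and $b$ tend to $m_0=\frac{2s}{2s-1}>2$, and $\mu\to2m_0>4$. By the claim there is a smooth $a^*>0$ with $\mu_2(a^*,m_0)>2m_0$. We fix $\alpha$ so close to $2s$ that $4<\mu<\mu_2(a^*,m)$, and such that $m\notin\Z$. Then some convex combination $a_0$ of $1$ and $a^*$ has $\mu_2(a_0,m)=\mu$. From now on $W=W_{a_0}$, and $G$ is the corresponding eigenfunction, extended evenly. It has four zeros on $\Sp$, all simple.

\textbf{Step 2: The hodograph transform.}
Let $V=H^bG$. We have $D^2V(\xi)\xi=(b-1)\nabla V(\xi)\ne0$ and $\cof D^2W:D^2V=0$, so $\det D^2V<0$. Thus the argument of $\nabla V$ decreases strictly in $\theta$, say by $2\pi k$ over one turn. Then $bV=\xi\cdot\nabla V$ has $2(k+1)$ zeros on $\Sp$. Hence $k=1$, and $\nabla V$ is a diffeomorphism of $\R^2\setminus\{0\}$.

Define $v$ by $v(\nabla V(\xi))=(b-1)V(\xi)$. Then $v=g_0^\sharp$ for a smooth even $g_0$, and $\nabla v$ is the inverse map of $\nabla V$. Let $Q=D^2v$. For any smooth $a$,
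\begin{equation}\label{hodo}
\dv\big(\nabla W_a(\nabla v)\big)=\det Q\;(\cof D^2W_a:D^2V)\circ\nabla v .
\end{equation}
In particular, $\PP(g_0,a_0)=0$.

\textbf{Step 3: Nondegeneracy.}
Let $P=D^2W(\nabla v)$. Since $PQ$ is trace free, the Cayley-Hamilton theorem gives $QPQ=|\det Q|\cof P$. Write $\gamma^\sharp=Y\circ\nabla v$, with $Y$ homogeneous of degree $b$. By the change of variables $\xi=\nabla v$ and \eqref{hodo}, equation \eqref{nondeg} becomes
$$\cof D^2W:D^2Y=\kappa\,\cof D^2V:D^2W_{\dot a}.$$
Multiply by $V^\dagger=H^{2-m-b}G$ and integrate over $\Sp$. The left-hand side vanishes by \eqref{SL}. The divergence of a field that is homogeneous of degree $-1$ has integral zero over $\Sp$. So we may integrate by parts twice on the right, and obtain
$$\kappa\int_{\Sp}W_{\dot a}Z=0,\qquad Z=\cof D^2V:D^2V^\dagger .$$
At a zero of $G$ we have $Z=2(b-1)(m+b-1)h^{2-m}G'^2\ne0$. Hence $\int Z\cos k\theta\ne0$ for some $k$. We take $\dot a=\cos k\theta$. Since $m\notin\Z$, no Fourier coefficient of $(\cos\theta)_+^m$ vanishes, so $W_{\dot a}$ is a nonzero multiple of $r^m\cos k\theta$. It follows that $\kappa=0$. Neumann eigenvalues are simple, so $Y$ is a multiple of $V$, and $\gamma$ is a multiple of $g_0$.
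\end{proof}

\subsection{A nonlocal equation in the plane}
Let $\Lambda g=(L_1g^\sharp)|_{\Sp}$, where $L_1$ is the planar operator with $A=1$. In polar coordinates,
$$\Lambda g(x)=c\,g(x)+2\,\mathrm{p.v.}\!\int_{\Sp}(g(x)-g(e))\int_0^\infty\frac{r^{1+\alpha}\,dr}{|x-re|^{2+2s}}\,de .$$
The inner integral is comparable to $|x-e|^{-1-2s}$. So $\Lambda$ is a Fourier multiplier comparable to $|k|^{2s}$ for large $|k|$.

Consider the equation $\eps\Lambda(g_0+\gamma)+\PP(g_0+\gamma,a_0+\kappa\dot a)=0$ in $H^1(\Sp)$, for $\kappa\in\R$ and $\gamma\in H^3(\Sp)$ with $\int\gamma g_0=0$. At $(\eps,\gamma,\kappa)=0$ its linearization in $(\gamma,\kappa)$ has index zero, and it is injective by Lemma \ref{local}. By the implicit function theorem we can fix $\eps>0$, $g_1$ and $a_1>0$ such that
\begin{equation}\label{g1}
\eps\Lambda g_1+\PP(g_1,a_1)=0,\qquad\nabla g_1^\sharp\ne0\text{ on }\Sp,
\end{equation}
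and such that the linearization at this solution is still injective. As $2s<2$, a bootstrap shows that $g_1$ is smooth.

Next we approximate $\PP$ by nonlocal operators. Let $S,\tilde S\ge0$ be smooth $1$-periodic functions with mean $1$, and let $0\le\chi\in C_c^\infty(1,2)$ have integral $1$. Define $\phi$ by $\phi(0)=0$ and
\begin{equation}\label{phi}
\phi'(\tau)=\int\chi(\zeta)R\big((1-\alpha)\zeta^{-\alpha}\tau\big)d\zeta,\qquad R(y)=\int_0^1S(w+y)\tilde S(w)\,dw .
\end{equation}
We take for $S,\tilde S$ narrow bumps such that $R$ is supported in $[-2\nu,-\nu]+\Z$, with $\nu>0$ small. Then $\phi'\ge0$ vanishes near $0$, and it is bounded together with all its derivatives.

Let $D^\eta_ef(y)=(f(y+\eta e/2)-f(y-\eta e/2))/\eta$ and $D^0_e=\partial_e$. For $\eta\ge0$ define
$$\langle\N_\eta(g,a),\psi\rangle=\int_{\Sp}\int_{\R^2}a(e)\,\phi(D_e^\eta g^\sharp)\,D_e^\eta\psi^\flat\,dy\,de .$$
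By the definition of $m$,
$$\int_0^\infty\phi(r^{\alpha-1}\tau)r^{2s-2-\alpha}dr=c_+\tau_+^{m-1}-c_-\tau_-^{m-1},\qquad c_\pm=c\int_0^\infty R(\mp y)y^{1-m}dy,$$
with $c>0$ independent of $\nu$. The field $\psi^\flat\nabla W_a(\nabla g^\sharp)$ has degree $-1$, so integration by parts gives
$$\N_0(g,a)=\PP\big(g,c_+a+c_-a(-\,\cdot)\big).$$
As $\nu\to0$, we have $c_+\to\infty$ while $c_-$ stays bounded. We fix $\nu$ so small that the map $a\mapsto c_+a+c_-a(-\,\cdot)$ is invertible and the preimage $a_2$ of $a_1$ is positive. Let $\dot a_2$ be the preimage of $\dot a$.

\begin{lemma}\label{planar}
Let $\eta>0$ be small enough, and let $\tilde\phi\in C^1(\R)$ satisfy $\tilde\phi(0)=0$ and $|\tilde\phi'-\phi'|\le\eta^4$. Define $\tilde\N_\eta$ with $\tilde\phi$ in place of $\phi$. Then there are $g\in H^s(\Sp)\setminus\{0\}$ and a smooth $a>0$ with $\eps\Lambda g+\tilde\N_\eta(g,a)=0$.
\end{lemma}
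\begin{proof}
\textbf{Step 1: Basic bounds.}
Since $s>1/2$, $H^s(\Sp)$ embeds compactly into $C(\Sp)$. We have
\begin{equation}\label{E1}
\iint|y|^{2s-2}|D_e^\eta\gamma^0|^2\,dy\,de\le C\eta^{2s-2}\|\gamma\|_{H^s}^2 .
\end{equation}
Indeed, by scaling we may take $\eta=1$. The form is rotation invariant, and on $e^{ik\theta}$ it is at most $C\int|y|^{2s-2}\min\{1,|k|/|y|\}^2dy\le C|k|^{2s}$. For $|y|\ge\eta$,
\begin{equation}\label{E2}
\big||y|^{-\alpha}D_e^\eta\gamma^\sharp-D_e^\eta\gamma^0\big|+\big||y|^{\alpha+2-2s}D_e^\eta\gamma^\flat-D_e^\eta\gamma^0\big|\le C\|\gamma\|_{L^\infty}|y|^{-1}.
\end{equation}
Estimating the region $|y|<\eta$ by the supremum norms, we deduce
\begin{equation}\label{E3}
\iint|D_e^\eta\gamma^\sharp||D_e^\eta\psi^\flat|\,dy\,de\le C\eta^{2s-2}\|\gamma\|_{H^s}\|\psi\|_{H^s}.
\end{equation}
The function $D^\eta_e\phi(D^\eta_eg_1^\sharp)-\partial_e\phi(\partial_eg_1^\sharp)$ vanishes in a fixed neighbourhood of $0$. It is even in $\eta$, so by Taylor's formula it is $O(\eta^2|y|^{\alpha-2})$ elsewhere. Since $|y|^{2s-4}$ is integrable at infinity, summation by parts gives
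\begin{equation}\label{E4}
\|(\N_\eta-\N_0)(g_1,a)\|_{H^{-s}}\le C\eta^2\|a\|_{L^\infty}.
\end{equation}

\textbf{Step 2: Reformulation.}
Let $\mathcal X=\{\gamma\in H^s(\Sp):\int\gamma g_0=0\}\times\R$, and let $\mathcal K$ be its closed ball of radius $\eta^{3/2}$. For $(\gamma,\kappa)\in\mathcal K$ put $g=g_1+\gamma$, $a=a_2+\kappa\dot a_2$ and
$$\beta(e,y)=a(e)\int_0^1\phi'\big(D_e^\eta(g_1+\tau\gamma)^\sharp(y)\big)d\tau,\qquad\beta_0=a_2\,\phi'(\partial_eg_1^\sharp).$$
Note that $|D^\eta_e\gamma^\sharp|\le C\eta^{1/2}(|y|+\eta)^\alpha$. So for small $\eta$, with a fixed $c_0>0$ and for every $\rho$,
\begin{equation}\label{beta}
0\le\beta\le C,\qquad\beta=\beta_0=0\text{ on }B_{c_0},\qquad|\beta-\beta_0|\le C_\rho\eta^{1/2}\text{ on }B_\rho .
\end{equation}
Define the linear operator $\mathcal A_\beta:\mathcal X\to H^{-s}(\Sp)$ by
$$\langle\mathcal A_\beta(\hat\gamma,\hat\kappa),\psi\rangle=\eps\langle\Lambda\hat\gamma,\psi\rangle+\iint\beta\,D_e^\eta\hat\gamma^\sharp\,D_e^\eta\psi^\flat+\hat\kappa\langle\N_\eta(g_1,\dot a_2),\psi\rangle .$$
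By \eqref{g1}, the equation to be solved reads
\begin{equation}\label{fix}
\mathcal A_\beta(\gamma,\kappa)=(\N_0-\N_\eta)(g_1,a_2)+(\N_\eta-\tilde\N_\eta)(g,a).
\end{equation}
By \eqref{E3} and \eqref{E4}, its right-hand side is $O(\eta^2)$ in $H^{-s}$.

\textbf{Step 3: Uniform invertibility.}
By \eqref{E2}, \eqref{E4} and \eqref{beta},
\begin{equation}\label{Gar}
\|\hat\gamma\|_{H^s}^2+\iint\beta|y|^{2s-2}|D^\eta_e\hat\gamma^0|^2\le C\langle\mathcal A_\beta(\hat\gamma,\hat\kappa),\hat\gamma\rangle+C\|\hat\gamma\|^2_{L^\infty}+C\hat\kappa^2 .
\end{equation}
In particular, $\mathcal A_\beta$ is Fredholm of index zero. We claim that for small $\eta$ it is bounded from below, uniformly in $\eta$ and $\beta$.

If not, there are $\eta_i\to0$, coefficients $\beta_i$ as above and unit vectors $(\gamma_i,\kappa_i)\in\mathcal X$ with $\mathcal A_{\beta_i}(\gamma_i,\kappa_i)\to0$. We may assume that they converge to some $(\hat\gamma,\hat\kappa)$, weakly and uniformly. By \eqref{Gar}, this limit is nonzero and the weighted integrals in \eqref{Gar} stay bounded. Since $\nabla g_1^\sharp\ne0$, every ray contains a point $y$ with $\beta_0(e,y)>0$ for some $e$ not parallel to $y$. Near such a pair $(e,y)$, the functions $D^{\eta_i}_e\gamma_i^0$ are bounded in $L^2$. Therefore $\hat\gamma\in H^1(\Sp)$.

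Let $\psi$ be smooth. We split $\iint\beta_iD_e^{\eta_i}\gamma_i^\sharp D_e^{\eta_i}\psi^\flat$ by a smooth cutoff at $|y|\simeq\rho$. The outer part is $O(\rho^{s-1})$ uniformly in $i$, by \eqref{E2}, \eqref{Gar} and the Cauchy-Schwarz inequality. In the inner part we replace $\beta_i$ by $\beta_0$. By \eqref{E1} and \eqref{beta}, the error is at most $C_\rho\eta_i^{1/2}\eta_i^{s-1}$, which tends to zero. We can then sum by parts and pass to the limit. Letting $\rho\to\infty$, we obtain
$$\eps\langle\Lambda\hat\gamma,\psi\rangle+\iint\beta_0\,\partial_e\hat\gamma^\sharp\,\partial_e\psi^\flat+\hat\kappa\langle\N_0(g_1,\dot a_2),\psi\rangle=0 .$$
This is the linearization of \eqref{g1}. Its solutions are smooth by ellipticity, and it is injective. So $(\hat\gamma,\hat\kappa)=0$, a contradiction.

\textbf{Step 4: Conclusion.}
Map $(\gamma,\kappa)\in\mathcal K$ to $\mathcal A_\beta^{-1}$ applied to the right-hand side of \eqref{fix}. The image has norm $O(\eta^2)$, so it lies in $\mathcal K$. The set $\mathcal K$ is convex and compact in $C(\Sp)\times\R$, and the map is continuous in this topology. Indeed, for smooth $\psi$ the integrals over bounded sets pass to the limit by dominated convergence, their tails are uniformly small by \eqref{E1} and \eqref{E2}, and the limit equation has a unique solution. Schauder's theorem now gives a solution of \eqref{fix}. For small $\eta$ we have $g\ne0$ and $a>0$.
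\end{proof}

\subsection{Proof of Theorem \ref{sharpPhi}}
Fix $\eta$ as in Lemma \ref{planar}. Let $S_0\ge0$ be a Fej\'er mean of $S$ with $|S_0-S|\le\eta^4$, and define $\tilde\phi$ by \eqref{phi} with $S_0$ in place of $S$. Take $g$ and $a$ from Lemma \ref{planar}, and put $v=g^\sharp$, $T=\eta^{1-\alpha}$ and $\eps_0=2\eps\eta^{2-2s}$.

\textbf{Step 1: The equation for $v$.}
For $z\in\R^2$ and $e=z/|z|$ let
$$\Psi_0(z,\tau)=\eps_0\tau+T|z|^\alpha\Big(a(e)\tilde\phi\Big(\frac{\tau}{T|z|^\alpha}\Big)-a(-e)\tilde\phi\Big(\frac{-\tau}{T|z|^\alpha}\Big)\Big).$$
We have $v\in H^s_{loc}(\R^2)\cap L^1_{2s}$, and we claim that
\begin{equation}\label{eqv}
\iint\Psi_0(z,\Delta_zv(x))\,\Delta_z\varphi(x)\,\frac{dx\,dz}{|z|^{2+2s}}=0\qquad\text{for all }\varphi\in C_c^\infty(\R^2).
\end{equation}
By symmetry we may assume that $\varphi$ is even in $x_2$. The two nonlinear terms contribute equally, by the substitution $(x,z)\mapsto(x+z,-z)$. Put $\psi^\flat=\int_0^\infty\varphi(r\,\cdot)r^{\alpha+1-2s}dr$, and substitute $z=r\eta e$, $x+z/2=ry$. The integral becomes $\eps_0\langle\Lambda g,\psi\rangle+2\eta^{2-2s}\langle\tilde\N_\eta(g,a),\psi\rangle$, which is zero.

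Now $\eps_0\le\partial_\tau\Psi_0\le C$ and $\Psi_0(-z,-\tau)=-\Psi_0(z,\tau)$. Hence $\Delta_hv$ solves a homogeneous linear equation with a symmetric, bounded, elliptic coefficient. Suppose that $\|\Delta_hv\|_{L^1(B_2)}\le C|h|^\vartheta$ for $|h|\le1$. By homogeneity $\|\Delta_hv\|_{L^1_{2s}}\le C|h|^\vartheta$, and Lemma \ref{lin} gives the same bound in $H^s_{loc}$. We apply this first with $\vartheta=s$, and get $v\in H^1_{loc}$ because $2s>1$. With $\vartheta=1$ we then get $\nabla v\in H^s_{loc}$. Thus $g\in H^{1+s}(\Sp)\subset C^{1,s-1/2}(\Sp)$. Since $\alpha>s+\frac12$,
\begin{equation}\label{vreg}
v\in C^{1,s-1/2}_{loc}(\R^2),\qquad\nabla v(0)=0 .
\end{equation}

\textbf{Step 2: Definition of $A$ and $\Phi$.}
It suffices to treat $n=3$, since further variables can be integrated out. We write increments as $(z,z_3)\in\R^2\times\R$, and put $\zeta=z_3/|z|$ and $\varrho(\zeta)=(1+\zeta^2)^{-(3+2s)/2}$. Define $\Phi(0)=0$ and
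\begin{gather*}
\Phi'(\tau)=\eps_1+S_0(|\tau|^{1-\alpha}/T),\qquad A(z,z_3)=A_0(e)+A_1(z,z_3)+A_1(-z,-z_3),\\
A_1(z,z_3)=a(e)\,\chi(\zeta)\varrho(\zeta)^{-1}\,\tilde S(|z_3|^{1-\alpha}/T).
\end{gather*}
Here $A_0$ is determined by
$$(1+\eps_1)A_0(e)\int_\R\varrho\,d\zeta+\eps_1\big(a(e)+a(-e)\big)=\eps_0,$$
and $\eps_1>0$ is so small that $A_0>0$. For large $\lambda$, this defines a translation invariant coefficient in $\mathcal L_0(\lambda)$, and \eqref{Phi} holds.

Let $u=x_3+v(x_1,x_2)$. Integrating in $x_3$ and $z_3$, we see that $\E_A^\Phi(u,\varphi)$ is the left-hand side of \eqref{eqv}, with $\varphi$ replaced by $\int\varphi\,dx_3$ and $\Psi_0$ replaced by
$$\Psi(z,\tau)=\int_\R A(z,|z|\zeta)\big(\Phi(|z|\zeta+\tau)-\Phi(|z|\zeta)\big)\varrho(\zeta)\,d\zeta .$$
The subtracted term is absolutely integrable because $1<2s<2$. It contributes nothing because it does not depend on $x$.

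\textbf{Step 3: The resonance.}
We claim that for some $y_0>0$,
\begin{equation}\label{reson}
|\partial_\tau(\Psi-\Psi_0)(z,\tau)|\le C|z|^{\alpha-1}\qquad\text{if }|\tau|\le y_0|z| .
\end{equation}
Put $N=|z|^{1-\alpha}/T$ and $y=\tau/|z|$, so that $\Phi'(|z|\zeta+\tau)=\eps_1+S_0(N|\zeta+y|^{1-\alpha})$. Consider first the terms of $\partial_\tau\Psi$ with at most one of the factors $S_0,\tilde S$. Integrating by parts once, we may replace that factor by its mean $1$ with error $O(1/N)$. By the choice of $A_0$, these terms add up to $\eps_0+O(1/N)$.

The remaining terms are $a(e)I(y)+a(-e)I(-y)$, where
$$I(y)=\int\chi(\zeta)\,\tilde S(N\zeta^{1-\alpha})\,S_0\big(N(\zeta+y)^{1-\alpha}\big)\,d\zeta .$$
Write $(\zeta+y)^{1-\alpha}=\zeta^{1-\alpha}+yq(\zeta,y)$. The function $q$ is smooth, $q(\zeta,0)=(1-\alpha)\zeta^{-\alpha}$, and $\partial_\zeta q\ne0$ for $\zeta\in[1,2]$ and small $y$. Expanding $\tilde S$ and $S_0$ in Fourier series leads to the integrals
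$$\int\chi(\zeta)\exp\Big(2\pi iN\big((j+k)\zeta^{1-\alpha}+kyq(\zeta,y)\big)\Big)d\zeta,$$
where $k$ ranges over a finite set, because $S_0$ is a trigonometric polynomial. If $j+k\ne0$ and $y_0$ is small, the phase is not stationary, and the integral is $O(1/N)$ uniformly in $j$.

Let $j=-k\ne0$. For fixed $\xi\ne0$, two integrations by parts show that the $y$-derivative of $\int\chi e^{i\xi q(\zeta,y)}d\zeta$ is $O(1/|\xi|)$. Taking $\xi=2\pi kNy$, we see that replacing $q(\zeta,y)$ by $q(\zeta,0)$ costs $O(1/N)$. By \eqref{phi}, the resulting terms with $j=-k$ add up to $\tilde\phi'(Ny)$. Since $Ny=\tau/(T|z|^\alpha)$, this proves \eqref{reson}.

\textbf{Step 4: Conclusion.}
Let $\Xi=\Psi-\Psi_0$. By \eqref{eqv}, $L_A^\Phi u$ depends only on $x\in\R^2$ and equals
$$\int_{\R^2}\Big(\Xi\big(z,v(x)-v(x-z)\big)-\Xi\big(z,v(x+z)-v(x)\big)\Big)\frac{dz}{|z|^{2+2s}}$$
on any open set where the integrand has an integrable majorant independent of $x$. Let $|x|<r$, with $r$ small. For $|z|<r$, \eqref{vreg} shows that both increments of $v$ are at most $y_0|z|$, and that they differ by at most $C|z|^{s+1/2}$. By \eqref{reson}, the integrand is then $O(|z|^{\alpha-s-1/2-2})$. For $|z|\ge r$ it is $O(|z|^{\alpha-2s-2})$. Both bounds are integrable, because $s+\frac12<\alpha<2s$. Hence $L_A^\Phi u\in L^\infty(B_r)$.

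Finally, suppose that $u\in H^{2s,p}_{loc}(B_r)$ with $2s-2/p>\alpha$. Then $v\in H^{2s,p}$ near $0\in\R^2$, so $v\in C^{1,\vartheta}$ near $0$ for some $\vartheta>\alpha-1$. This is impossible for a nonzero function that is homogeneous of degree $\alpha$. \qed

\end{document}
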